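\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\id}{\mathrm{I}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Step}[1]{\textit{Step #1.}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Delaunay Ends via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

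\begin{document}

\begin{abstract}
Kilian, Rossman and Schmitt proved that a holomorphically perturbed Delaunay
potential with unitary monodromy produces a constant mean curvature surface
with an asymptotically Delaunay end. We give a short proof. The loop group
factorization is carried out on a small circle, where a single estimate
controls both the perturbation and any bubbles on the end. No condition on the
eigenvalues of the residue is needed, and the convergence is exponential for
nodoidal as well as unduloidal ends.
\end{abstract}

\maketitle

\section*{Introduction}

For surfaces of nonzero constant mean curvature (CMC) in $\bbR^3$, proper
embeddedness forces an annular end to converge to a Delaunay surface, as
Korevaar, Kusner and Solomon showed~\cite{KKS}. In the generalized Weierstrass
representation of Dorfmeister, Pedit and Wu~\cite{DPW}, however, a surface is
specified by a holomorphic potential. Embeddedness is not known in advance,
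and it fails for nodoidal ends, so the shape of an end has to be read from the
potential. The basic result of this kind is due to Kilian, Rossman and
Schmitt~\cite[Theorems 3.5 and 5.9]{KRS}. We give a new proof of it in its
general form, which is Theorem~\ref{thm:main} below.

\begin{theorem*}
Let $A\,dz/z$ be the potential of a Delaunay surface. Suppose that a CMC
immersion of the punctured disk comes from a potential $A\,dz/z+O(z^0)\,dz$
and a frame with unitary monodromy. Then, after a rigid motion, it converges
at the puncture to that Delaunay surface, with all derivatives. The end is
proper, and it is embedded if the Delaunay surface is.
\end{theorem*}

An earlier version of the theorem appears in Schmitt's work on
trinoids~\cite{Schmitt}, and Kobayashi~\cite{Kobayashi} treated ends carrying
bubbletons. Raujouan~\cite{Raujouan} and Traizet~\cite{Traizet} adapted the
method of~\cite{KRS} to obtain estimates which are uniform as the necksize
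tends to zero. Recently Biswas, Guin, Kumar and Mohanty~\cite{BGKM} used
Toeplitz operators to prove completeness of the end for perturbations of the
round cylinder, referring to~\cite{KRS} for the asymptotics.

The proof in~\cite{KRS} has four main components. The Delaunay frame is
factorized by elliptic integrals. A sequence of gauges and coordinate changes
pushes the perturbation to high order. The initial condition is decomposed
into simple factors, each adding a bubble, whose asymptotics are studied in
turn. Finally, an elliptic bootstrap gives smooth convergence.

None of these is used here. We move the factorization to a small circle in the
plane of the loop parameter, and estimate the frame, applied to an eigenvector
of the residue, by the maximum principle. On the small circle, the estimate
says that the positive factor is $O(|z|^{-1/4})$, so that a perturbation of
order $z$ is already negligible. At the finitely many points which carry
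bubbles, the same estimate says that all the bubbles decay exponentially.

Several ingredients come from~\cite{KRS}, and are reproved below: the plan of
writing the frame as $Cz^AP$ and conjugating $P$ by a positive factor, the
rationality of the dressed residue (Lemma~\ref{lem:rational}), and the
properties of the growth exponent (Lemma~\ref{lem:h}). Our harmonic function
$h$ is the exponent $\tau$ of \cite[Lemmas 1.7 and 1.8]{KRS}. There it is
computed from the explicit Delaunay frame, and only its bound by the real part
of the eigenvalue enters the convergence proof. The freedom to change the
circle is noted in~\cite{Schmitt}, and Lemma~\ref{lem:flow}(ii) is
in~\cite{SKKR}. The flow of Section~\ref{sec:flow} is Symes' construction
(see~\cite{BP}). The function we estimate is a Baker--Akhiezer function
(see~\cite{Bobenko}), and the argument is that of Bernstein's lemma in
potential theory (see~\cite{Ransford}).

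\section*{The generalized Weierstrass representation}

We follow the conventions of~\cite{KRS}. Apart from textbook analysis, we use
three published facts, labelled (A), (B) and (C).

\subsection*{The Iwasawa factorization}

For $r\in(0,1]$ let $\calC_r=\{|\lambda|=r\}$ and $\calD_r=\{|\lambda|<r\}$,
and write $Y^*(\lambda)=\overline{Y(1/\bar\lambda)}^{\,t}$. An
\emph{$r$-loop} is an analytic map $\calC_r\to\mathrm{SL}_2(\bbC)$. It is
\emph{unitary} if it extends holomorphically to $r\le|\lambda|\le1/r$ with
$Y^*=Y^{-1}$. It is \emph{positive} if it extends holomorphically to
$\overline{\calD_r}$ and $Y(0)$ is upper triangular with positive diagonal.

\smallskip
\noindent(A) \emph{Every $r$-loop $\Phi$ is uniquely a product $FB$ of a
unitary and a positive $r$-loop}~\cite{PS,McIntosh}.
\smallskip

Fix $H\in\bbR\setminus\{0\}$ and put
\[
\Sym_r\Phi=-2iH^{-1}(\partial_\lambda F)F^{-1}\big|_{\lambda=1}
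\in\mathfrak{su}_2\cong\bbR^3 .
\]
Multiplying $\Phi$ on the right by a positive loop does not change
$\Sym_r\Phi$. Multiplying it on the left by a unitary loop $U$ applies the
rigid motion $v\mapsto U(1)vU(1)^{-1}+\Sym_rU$. All rigid motions in this
paper preserve orientation.

If $\Phi$ is holomorphic for $0<|\lambda|\le r$, then so is $F=\Phi B^{-1}$.
In that case the factorization on $\calC_r$ is also the factorization on
$\calC_s$, so
\begin{equation}\label{eq:radius}
\Sym_s\Phi=\Sym_r\Phi\qquad(0<s<r).
\end{equation}

For $s<1$ we measure distances in the Banach algebra norm
$\|\sum Y_n\lambda^n\|=\sum|Y_n|s^n$, where $|\cdot|$ is the operator norm of
a matrix. In this norm \emph{the factorization and $\Sym_s$ are smooth}.
Indeed, a tracefree $Y$ splits as $Y_u+Y_+$, where $Y_u^*=-Y_u$ and $Y_+$ is a
power series whose constant term is upper triangular with real diagonal. The
splitting is bounded, because for $n\ge1$ the coefficients of
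$\lambda^{\pm n}$ in $Y_u$ have norm $|Y_{-n}|$. The inverse function theorem
for $Y\mapsto e^{Y_u}e^{Y_+}$ gives a smooth factorization near $\id$, and
$Q\mapsto FQB$ transports it to a neighborhood of any loop $FB$. It agrees
with (A) by Liouville's theorem. Finally, unitary loops lie in the real linear
subspace where $F^*$ is the adjugate of $F$. There $|F_n|=|F_{-n}|$, so $F(1)$
and $\partial_\lambda F(1)$ are bounded linear functions of $F$.

\subsection*{Potentials and Delaunay surfaces}

An \emph{$r$-potential} is a holomorphic $\mathfrak{sl}_2(\bbC)$-valued
$1$-form $\xi$ which depends holomorphically on
$\lambda\in\overline{\calD_r}$, except for a simple pole at $\lambda=0$ in the
upper-right entry, with nowhere vanishing coefficient. A \emph{frame} for
$\xi$ is a solution of $d\Phi=\Phi\xi$ on the universal cover, with values in
the $r$-loops.

\smallskip
\noindent(B) \emph{For every frame $\Phi$, the map $\Sym_r\Phi$ is a conformal
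immersion with constant mean curvature $H$}~\cite{DPW,SKKR}.
\smallskip

A \emph{Delaunay residue} is a matrix
\begin{equation}\label{eq:residue}
A=\begin{pmatrix}c&a\lambda^{-1}+\bar b\\ b+\bar a\lambda&-c\end{pmatrix},
\qquad a,b\in\bbC,\quad c\in\bbR,
\end{equation}
with $ab\ne0$. Write $\zeta=x+iy=\log z$. The potential $A\,dz/z$ has the
frame $e^{\zeta A}$, and by~\eqref{eq:radius} the immersion
$f_A(\zeta)=\Sym_re^{\zeta A}$ does not depend on $r$.

\smallskip
\noindent(C) \emph{If $f_A$ has period $2\pi i$, it parametrizes a Delaunay
surface (a cylinder, unduloid or nodoid), with the lines $y=\mathrm{const}$ as
meridians. In particular $f_A(\zeta+\ell)=f_A(\zeta)+\mathbf e$ for some
$\ell>0$ and some vector $\mathbf e\ne0$}~\cite{SKKR,Eells}.
\smallskip

We need (C) only for properness and embeddedness. A \emph{perturbed Delaunay
$r$-potential} is an $r$-potential on $\{0<|z|<1\}$ of the form
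\[
\xi=A\,\frac{dz}{z}+\sum_{j\ge0}\eta_j(\lambda)z^j\,dz ,
\]
with $A$ a Delaunay residue. The \emph{monodromy} of a frame $\Phi$ for $\xi$
is the $\zeta$-independent loop $M=\Phi(\zeta+2\pi i)\Phi(\zeta)^{-1}$.

\section*{Outline of results}

Section~\ref{sec:residue} concerns the residue $A$ alone. Translation in $x$
induces a periodic flow on the set $\calI$ of Delaunay residues with the same
determinant as $A$, and a Dirichlet problem determines how small a circle we
must use.

In Section~\ref{sec:frame} the frame is brought to the form $z^XP(z)$ on that
circle, with $X$ rational in $\lambda$. The main estimate,
Theorem~\ref{thm:estimate}, shows that the positive factor of $z^X$ grows
slowly, and that the flow line of $X$ approaches $\calI$ exponentially.

In Section~\ref{sec:immersion} we examine the end one period at a time, and
obtain Theorem~\ref{thm:main} by summing geometric series.

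\section{The Delaunay residue}\label{sec:residue}

\subsection{The isospectral flow}\label{sec:flow}

Moving the base point of an exponential frame conjugates its residue. To make
this precise, fix $s\in(0,1)$. For $Y$ tracefree and analytic on $\calC_s$,
let $e^{\zeta Y}=F_Y(\zeta)B_Y(\zeta)$ be the Iwasawa factorization, let
$f_Y(\zeta)=\Sym_se^{\zeta Y}$, and put
\[
T_tY=F_Y(t)^{-1}YF_Y(t)=B_Y(t)YB_Y(t)^{-1}\qquad(t\in\bbR).
\]
Then
\begin{equation}\label{eq:shift}
e^{(\zeta+t)Y}=F_Y(t)\,e^{\zeta T_tY}B_Y(t),
\end{equation}
so $F_Y(\zeta+t)=F_Y(t)F_{T_tY}(\zeta)$. Hence $f_Y(\,\cdot+t)$ is a rigid
motion of $f_{T_tY}$, and $T_{t+t'}=T_{t'}T_t$. Differentiating at $t=0$ shows
that $T_t$ is the flow of the smooth vector field $Y\mapsto[Y,Y_u]$.

\begin{lemma}\label{lem:flow}
Let $A$ be a Delaunay residue, and let $\calI$ be the set of Delaunay residues
with determinant $\det A$.
\begin{enumerate}
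\item The set $\calI$ is compact, and for some $\rho>0$ the map $T_\rho$ fixes
every point of $\calI$.
\item If $Y\in\calI$, then $f_Y$ is a rigid motion of $f_A(\,\cdot+t)$ for
some $t\in\bbR$.
\item If $Y$ has the form~\eqref{eq:residue} and $|\det Y-\det A|\le\delta$ on
$\bbS^1$, then $\dist(Y,\calI)=O(\delta^{1/2})$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions
\[
p=ab\in\bbC^*,\qquad \omega=a/|a|\in\bbS^1,\qquad w=c+i(|a|-|b|)\in\bbC
\]
are smooth global coordinates on the set of Delaunay residues, since
$(|a|+|b|)^2=(\Imag w)^2+4|p|$. In these coordinates
\begin{equation}\label{eq:det}
-\det A=|w|^2+2|p|+p\lambda^{-1}+\bar p\lambda .
\end{equation}
Thus $\calI$ is the compact set obtained by fixing $p$ and $|w|$. In (iii),
comparing Fourier coefficients shows that $p$ and $|w|^2$ are within
$O(\delta)$ of their values on $\calI$. So $|w|$ is within $O(\delta^{1/2})$
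of its value, which proves (iii).

For a Delaunay residue $Y$ with coefficients $a,b,c$ we have
\[
Y_u=\begin{pmatrix}0&a\lambda^{-1}-\bar b\\ b-\bar a\lambda&0\end{pmatrix},
\]
and $\dot Y=[Y,Y_u]$ reads $\dot a=2ca$, $\dot b=-2cb$,
$\dot c=2(|b|^2-|a|^2)$. Equivalently,
\[
\dot p=0,\qquad\dot\omega=0,\qquad
\dot w=2i\,\bigl((\Imag w)^2+4|p|\bigr)^{1/2}\,w .
\]
So $w$ runs around its circle with a positive angular speed independent of
$\omega$, or stays at $0$. This proves (i). Conjugation by a constant diagonal
matrix in $\mathrm{SU}_2$ rotates $f_Y$, fixes $p$ and $w$, and changes
$\omega$ arbitrarily. Together with the flow it acts transitively on $\calI$,
which proves (ii).
\end{proof}

\subsection{The growth exponent}

From now on $A$, $\calI$ and $\rho$ are fixed. We take the eigenvalue $\mu$ of
$A$, given by $\mu^2=-\det A(\lambda)$, as the independent variable. The
eigenvalues attained on $\bbS^1$ form the set
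\[
E=\{\mu\in\bbR : |w|^2\le\mu^2\le|w|^2+4|p|\},
\]
which consists of one or two nondegenerate intervals. The Joukowski
map~\eqref{eq:det} takes $\calD_1$ biholomorphically onto the complement of
$[\,|w|^2,|w|^2+4|p|\,]$ in $\CP$. Inverting it gives an even holomorphic
function
\[
\lambda=\lambda(\mu):\CP\setminus E\to\calD_1 .
\]
It satisfies $\lambda\mu^2\to p$ as $\mu\to\infty$, and $|\lambda|\to1$ as
$\mu\to E$.

Let $h:\CP\to\bbR$ solve the following Dirichlet problem: $h$ is continuous,
harmonic on $\CP\setminus E$, and $h(\mu)=\mu$ on $E$.

\begin{lemma}\label{lem:h}
The function $h$ is odd, $h(\infty)=0$, and $h(\mu)<\mu$ for all positive
$\mu\notin E$.
\end{lemma}

\begin{proof}
By uniqueness, $h(\bar\mu)=h(\mu)=-h(-\mu)$. So $h$ vanishes on the imaginary
axis and at $\infty$. On the domain $\{\Real\mu>0\}\setminus E$ the harmonic
function $\Real\mu-h$ is nonconstant, vanishes at the finite boundary points,
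and has nonnegative lower limit at $\infty$. Hence it is positive.
\end{proof}

\begin{definition}
A radius $s\in(0,1)$ is \emph{admissible} if $2\mu\notin\bbZ$ and
$|h(\mu)|<1/4$ whenever $|\lambda(\mu)|=s$.
\end{definition}

The first condition excludes countably many radii, and the second holds for
all small $s$ because $h(\infty)=0$. So there are arbitrarily small admissible
radii.

\section{The perturbed frame and its growth}\label{sec:frame}

In this section and the next, $\xi$ is a perturbed Delaunay $r$-potential with
residue $A$, and $\Phi$ is a frame for $\xi$ with unitary monodromy. We put
$f=\Sym_r\Phi$ and fix an admissible radius $s<r$.

\subsection{Passing to a small circle}

We first describe $f$ by data on $\calC_s$. The price is that $A$ is replaced
by a conjugate $X$, which may have finitely many additional poles.

\begin{lemma}\label{lem:reduce}
There are a positive $s$-loop $V$ and a family of $s$-loops $P(z)=\id+O(z)$,
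holomorphic near $z=0$, with the following properties. For $X=VAV^{-1}$ the
loop $e^{2\pi iX}$ is unitary, and near $z=0$ the immersion $f$ is a rigid
motion of $\Sym_s\bigl(e^{\zeta X}P(e^\zeta)\bigr)$.
\end{lemma}

\begin{proof}
\Step1 Multiplying $\Phi$ on the left by a unitary loop moves $f$ rigidly and
keeps the monodromy $M$ unitary. So we may assume that $\Phi(\zeta_0)$ is
positive for one $\zeta_0$. This initial value and $\xi$ are holomorphic for
$0<|\lambda|\le r$, hence so are all $\Phi(\zeta)$ and $M$. Thus $M$ is a
unitary $s$-loop, and $f=\Sym_s\Phi$ by~\eqref{eq:radius}.

\Step2 We apply Frobenius' method. The series $e^{\zeta A}\sum_{n\ge0}P_nz^n$
with $P_0=\id$ solves the equation for $\Phi$ if
\[
(n+\ad A)P_n=\sum_{j<n}P_j\,\eta_{n-1-j}\qquad(n\ge1).
\]
The operator $n+\ad A$ has eigenvalues $n,n,n\pm2\mu$. On a thin closed
annulus about $\calC_s$ it is therefore invertible, with inverse bounded by a
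constant $K$ independent of $n$. There $\tilde P=\sum P_nz^n$ is majorized by
$\bigl(1-Kz\sum_j\sup|\eta_j|\,z^j\bigr)^{-1}$, so it converges for small $z$.
Since $\xi$ is tracefree, $\det\tilde P=1$.

Hence $\Phi=Ce^{\zeta A}\tilde P$ for some $s$-loop $C$. Let $C=UV$ be its
Iwasawa factorization, and put $P=V\tilde PV^{-1}$. Then
$\Phi=Ue^{\zeta X}PV$ and $e^{2\pi iX}=U^{-1}MU$.
\end{proof}

\begin{lemma}\label{lem:rational}
The map $X$ extends to a rational function with $X^*=X$ and $\det X=\det A$.
Its poles in $\overline{\calD_1}$ are simple. One is at $0$, in the
upper-right entry only. The others are at points $\lambda_j=\lambda(\mu_j)$
with $s<|\lambda_j|<1$ and $\mu_j>0$, and their residues $R_j$ are nilpotent.
\end{lemma}

\begin{proof}
On $\overline{\calD_s}$ the claims follow from $X=VAV^{-1}$. Since
$X^2=\mu^2\id$, the unitary loop $N=e^{2\pi iX}$ satisfies
\[
N-N^*=N-N^{-1}=2i\sigma X,\qquad \sigma=\mu^{-1}\sin2\pi\mu .
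\]
Here $\sigma$ is an entire function of $\mu^2$, hence a holomorphic function
of $\lambda\in\bbC^*$, and it is real on $\bbS^1$. So $X$ extends
meromorphically to $|\lambda|\le1/s$ with $X^*=X$, and by reflection it is
rational. On $\bbS^1$ it is hermitian with bounded eigenvalues, so it has no
poles there. The zeros of $\sigma$ in $\calD_1$ occur where
$2\mu\in\bbZ\setminus\{0\}$, and they are simple because
$\lambda\mapsto\mu^2$ is injective on $\calD_1$. Finally $R_j^2=0$, because
$X^2$ has no pole at $\lambda_j$.
\end{proof}

\subsection{The main estimate}

We now come to the heart of the proof. Both statements below are read off from
one inequality, the first near $\calC_s$ and the second at the points
$\lambda_j$. Let $\epsilon$ be the smallest of the numbers $1/2$ and
$\mu_j-h(\mu_j)$. It is positive by Lemma~\ref{lem:h}.

\begin{theorem}\label{thm:estimate}
As $x\to-\infty$,
\[
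\|B_X(x)^{\pm1}\|=O(e^{-x/4})\qquad\text{and}\qquad
\dist(T_xX,\calI)=O(e^{\epsilon x}).
\]
\end{theorem}

\begin{proof}
Let $x\le0$, and write $F=F_X(x)$ and $B=B_X(x)$. The formula $B=F^{-1}e^{xX}$
extends $B$ holomorphically to $\calD_1$ minus the $\lambda_j$.

\Step1 Let $q=\lambda\prod_j(\lambda-\lambda_j)$, so that $qX$ is holomorphic
on $\overline{\calD_1}$. With $\lambda=\lambda(\mu)$, define
\begin{equation}\label{eq:Psi}
\Psi(\mu)=q\,B\,(X+\mu\id)=e^{x\mu}\,q\,F^{-1}(X+\mu\id).
\end{equation}
The two expressions agree because $X(X+\mu\id)=\mu(X+\mu\id)$. The first is
holomorphic where $|\lambda|\le s$, including at $\mu=\infty$, where
$q\mu\to0$. The second is holomorphic where $s\le|\lambda|<1$. Hence
$\log|\Psi|-xh$ is subharmonic on $\CP\setminus E$.

As $\mu\to E$ we have $|F^{-1}|\to1$ and $\Real\mu-h\to0$. So the upper limit
of $e^{-xh}|\Psi|$ is at most
$K=\max_{\lambda\in\bbS^1,\,\mu\in E}|q(X+\mu\id)|$, which does not depend on
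$x$. By the maximum principle,
\begin{equation}\label{eq:key}
|\Psi(\mu)|\le Ke^{xh(\mu)}\qquad\text{for all }\mu\in\CP\setminus E .
\end{equation}

\Step2 On a thin closed annulus about $\calC_s$ we have $q\mu\ne0$ and
$|h|\le1/4$. Since $2q\mu B=\Psi(\mu)-\Psi(-\mu)$, it follows
from~\eqref{eq:key} that $|B|=O(e^{-x/4})$ there. Cauchy's estimates give the
same bound for $\|B\|$, and $B^{-1}$ is the adjugate of $B$. This proves the
first statement.

\Step3 By~\eqref{eq:Psi},
$\Psi(-\mu_j)=e^{-x\mu_j}q'(\lambda_j)F(\lambda_j)^{-1}R_j$. As $h$ is odd,
\eqref{eq:key} gives
\[
|F(\lambda_j)^{-1}R_j|=O\bigl(e^{x(\mu_j-h(\mu_j))}\bigr)=O(e^{\epsilon x}).
\]
Being nilpotent and nonzero, $R_j$ equals $vv^tJ$ for some nonzero
$v\in\bbC^2$, where
$J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. So
$\tilde v=F(\lambda_j)^{-1}v$ is $O(e^{\epsilon x})$. Since $\det F=1$ we have
$JF=(F^{-1})^tJ$. The residue of $T_xX=F^{-1}XF$ at $\lambda_j$ is therefore
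\[
\tilde R_j=F(\lambda_j)^{-1}R_jF(\lambda_j)=\tilde v\tilde v^tJ
=O(e^{2\epsilon x}).
\]

\Step4 Remove these poles by setting
\[
S=\sum_j\frac{\tilde R_j}{\lambda-\lambda_j},\qquad Y=T_xX-S-S^* .
\]
Then $Y$ is tracefree and $Y^*=Y$. Because $T_xX=BXB^{-1}$ on
$\overline{\calD_s}$, the only pole of $Y$ in $\overline{\calD_1}$ is a simple
pole at $0$ in the upper-right entry. Comparing Laurent coefficients in
$Y^*=Y$ shows that $Y$ has the form~\eqref{eq:residue}.

By Step 3, $S+S^*=O(e^{2\epsilon x})$, both in norm and uniformly on $\bbS^1$.
On $\bbS^1$ we have $|T_xX|=|X|$ and $\det T_xX=\det A$, so
$\det Y-\det A=O(e^{2\epsilon x})$ there. The second statement now follows
from Lemma~\ref{lem:flow}(iii).
\end{proof}

\section{Asymptotics of the immersion}\label{sec:immersion}

\subsection{Convergence period by period}

The flow line of $X$ approaches $\calI$, where the flow is periodic. Sampling
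it once per period singles out the limiting Delaunay surface. For integers
$k\ge0$ put $X_k=T_{-k\rho}X$, and let $\kappa=e^{-\epsilon\rho}<1$.

\begin{lemma}\label{lem:phase}
There is $A_\infty\in\calI$ with $X_k=A_\infty+O(\kappa^k)$.
\end{lemma}

\begin{proof}
The map $T_{-\rho}$ is smooth near the compact set $\calI$ and fixes it
pointwise. Hence $\|T_{-\rho}Y-Y\|=O(\dist(Y,\calI))$ for $Y$ near $\calI$. By
Theorem~\ref{thm:estimate}, $\dist(X_k,\calI)=O(\kappa^k)$, and so
$\|X_{k+1}-X_k\|=O(\kappa^k)$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:converge}
Let $f_\infty=f_{A_\infty}$. There is a rigid motion $g$ such that
$f-g\circ f_\infty$ and each of its derivatives in $x$ and $y$ are
$O(|x|e^{\epsilon x})$ as $x\to-\infty$, uniformly for $0\le y\le2\pi$.
\end{lemma}

\begin{proof}
\Step1 Let $F_k=F_X(-k\rho)$ and $B_k=B_X(-k\rho)$. By~\eqref{eq:shift},
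\[
e^{(\zeta-k\rho)X}P(e^{\zeta-k\rho})=F_k\,\Phi_k(\zeta)\,B_k,\qquad
\Phi_k(\zeta)=e^{\zeta X_k}\,B_kP(e^{\zeta-k\rho})B_k^{-1}.
\]
So by Lemma~\ref{lem:reduce}, $f(\,\cdot-k\rho)$ is a rigid motion of
$\Sym_s\Phi_k$. By Theorem~\ref{thm:estimate},
\[
B_kP(e^{\zeta-k\rho})B_k^{-1}-\id
=O\bigl(e^{k\rho/4}e^{-k\rho}e^{k\rho/4}\bigr)=O(\kappa^k).
\]
With Lemma~\ref{lem:phase} this gives
$\Phi_k(\zeta)=e^{\zeta A_\infty}+O(\kappa^k)$, locally uniformly in
$\zeta\in\bbC$. These maps are holomorphic in $\zeta$, so the estimate holds
for every derivative as well. Since $\Sym_s$ is smooth,
\begin{equation}\label{eq:local}
\Sym_s\Phi_k=f_\infty+O(\kappa^k)\quad\text{in }C^n(Q)\text{ for every }n,
\qquad Q=[-\rho,0]\times[0,2\pi].
\end{equation}

\Step2 Because $T_\rho A_\infty=A_\infty$, translating $\zeta$ by $\rho$
changes $f_\infty$ by a fixed rigid motion. So on $Q_k=Q-k\rho$ we have
$f_\infty=O(k)$, and each derivative of $f_\infty$ is bounded independently of
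$k$. Moreover, \eqref{eq:local} yields rigid motions $g_k$ with
\begin{equation}\label{eq:pieces}
f=g_k\circ f_\infty+O(\kappa^k)\quad\text{in }C^n(Q_k).
\end{equation}

At the point $-(k+1)\rho\in Q_k\cap Q_{k+1}$, the maps $g_k\circ f_\infty$ and
$g_{k+1}\circ f_\infty$ and their first derivatives therefore differ by
$O(\kappa^k)$. By (B), the vectors $\partial_xf_\infty$ and
$\partial_yf_\infty$ there are orthogonal, with a nonzero length independent
of $k$. Hence the rotational parts of $g_k$ and $g_{k+1}$ differ by
$O(\kappa^k)$, and then their translational parts differ by $O(k\kappa^k)$.
So the $g_k$ converge to a rigid motion $g$, with error $O(k\kappa^k)$ in the
translation and $O(\kappa^k)$ in the rotation. Inserting this
into~\eqref{eq:pieces} gives $f=g\circ f_\infty+O(k\kappa^k)$ in $C^n(Q_k)$.
\end{proof}

\subsection{Delaunay ends}

It remains to collect the results, and to deduce properness and embeddedness.

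\begin{theorem}\label{thm:main}
Let $A$ be any Delaunay residue, let $r\in(0,1]$, and let
$\xi=A\,dz/z+O(z^0)\,dz$ be a perturbed Delaunay $r$-potential. Let
$f=\Sym_r\Phi$, where $\Phi$ is a frame for $\xi$ whose monodromy is a unitary
$r$-loop. Then there is $t\in\bbR$ such that the immersion
$f_0=\Sym_r(e^{tA}z^A)$, induced by the potential $A\,dz/z$, has the following
properties.
\begin{enumerate}
\item There are a rigid motion $g$ and a number $\alpha>0$ such that, with
$z=e^{x+iy}$ and for all $m,n\ge0$,
\[
\partial_x^m\partial_y^n\,(g\circ f-f_0)=O(e^{\alpha x})
\qquad\text{as }x\to-\infty,\text{ uniformly for }0\le y\le2\pi .
\]
\item Suppose that $f$ and $f_0$ are single-valued on the punctured disk. Then
for small $\delta>0$ the restriction of $f$ to $\{0<|z|\le\delta\}$ is proper,
and it is an embedding if $f_0$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemmas~\ref{lem:converge} and~\ref{lem:flow}(ii),
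with any $\alpha\in(0,\epsilon)$.

For (ii) we may take $g$ to be the identity. Regard $f$ and $f_0$ as maps on
the cylinder $\bbC/2\pi i\bbZ$, the first being defined for $x<0$. With $\ell$
and $\mathbf e$ as in (C), statement (i) gives
\begin{equation}\label{eq:height}
\langle f,\mathbf e\rangle=\ell^{-1}|\mathbf e|^2x+O(1)
\qquad\text{as }x\to-\infty,
\end{equation}
so the end is proper.

Let $f_0$ be an embedding, and suppose that $f(\zeta_n)=f(\zeta_n')$ for
points $\zeta_n\ne\zeta_n'$ whose real parts tend to $-\infty$.
By~\eqref{eq:height} the distance from $\zeta_n$ to $\zeta_n'$ is bounded. So,
along a subsequence, there are integers $k_n\to\infty$ with
$\zeta_n+k_n\ell\to\zeta$ and $\zeta_n'+k_n\ell\to\zeta'$. The map
$f(\,\cdot-k_n\ell)+k_n\mathbf e$ takes equal values at these two translated
points, and by (i) it converges to $f_0$ in $C^1$ on compact sets. Hence
$f_0(\zeta)=f_0(\zeta')$, so $\zeta=\zeta'$. But all maps sufficiently
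$C^1$-close to the immersion $f_0$ are injective on a fixed neighborhood of
$\zeta$, a contradiction. Thus for small $\delta$ the end is a proper
injective immersion, hence an embedding.
\end{proof}

\begin{remark}
The number $t$ fixes the initial condition for $f_0$, which the statement
in~\cite{KRS} leaves unspecified. It only reparametrizes the Delaunay surface.
It cannot be prescribed in advance, as one sees by taking $\xi=A\,dz/z$ and
$\Phi=e^{tA}z^A$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} contains Theorems 3.5 and 5.9 of~\cite{KRS}, without
their hypotheses on the eigenvalues of $A$ along $\calC_r$. In~\cite{KRS} the
exponential rate is obtained for embedded ends, by appeal to~\cite{KKS}. Here
it holds for all ends, and statement (i) requires no closing condition.
\end{remark}

\end{document}
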